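\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Bethe}{\operatorname{Bethe}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\Hc}{H_{\mathrm c}}
\newcommand{\HB}{H_{\mathrm B}}
\newcommand{\hS}{\widehat S}
\newcommand{\hHc}{\widehat H_{\mathrm c}}
\newcommand{\eps}{\varepsilon}

\title{Optimal local-girth bounds for the Bethe approximation of the permanent}
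\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Jain proved that $\per(A)\le 2^{2n/g}\Bethe(A)$ for every nonnegative $n\times n$ matrix whose support graph has girth at least $g$. We remove the girth hypothesis. If $g_v$ is the length of a shortest cycle through the vertex $v$, then every nonnegative matrix satisfies
\[
 \per(A)\le 2^{\sum_v 1/g_v}\Bethe(A),
\]
and we determine the cases of equality. We also bound the ratio by $\mathrm e^{\nu^*}$, where $\nu^*$ is the fractional cycle packing number, and find the optimal base for each maximum degree. Finally, if the entries of the Bethe optimizer are bounded below $1/2$, then the error $2/g$ per row can be replaced by one that is exponentially small in $g$. This applies to all regular bipartite graphs of degree at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\R_{\ge0}^{n\times n}$. Its support graph $G=G_A$ has vertex set $V=L\sqcup R$, consisting of the rows and the columns, and has an edge $f=ij$ of weight $A_f=A_{ij}$ for each nonzero entry. The permanent is the total weight of the perfect matchings of $G$:
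\[
 \per(A)=\sum_M\prod_{f\in M}A_f .
\]
It is $\#\mathrm P$-hard to compute \cite{Valiant}, but it has a fully polynomial randomized approximation scheme \cite{JSV}. This paper concerns the accuracy of a standard deterministic estimate for it.

\subsection{The Bethe permanent}

Put $\eta(t)=-t\log t$, with $\eta(0)=0$. Let $\PM(G)$ be the polytope of nonnegative vectors on the edge set $E$ that sum to one at each vertex. The Bethe entropy and the Bethe permanent are given by
\begin{equation}\label{eq:bethe}
 \HB(p)=\sum_{f\in E}\bigl(\eta(p_f)-\eta(1-p_f)\bigr),\qquad
 \log\Bethe(A)=\max_{p\in\PM(G)}\Bigl\{\sum_{f\in E}p_f\log A_f+\HB(p)\Bigr\}.
\end{equation}
If $G$ has no perfect matching, then $\Bethe(A)=0$. Vontobel \cite{Vontobel} showed that the objective is concave, so $\Bethe(A)$ can be evaluated efficiently. Building on work of Schrijver \cite{Schrijver}, Gurvits \cite{Gurvits} proved that $\Bethe(A)\le\per(A)$. Anari and Rezaei \cite{AR} proved that $\per(A)\le2^{n/2}\Bethe(A)$. Dong and Jain \cite{DJ} then settled a conjecture of Anari by showing that
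\begin{equation}\label{eq:DJ}
 \per(A)\le2^{2n/g}\Bethe(A)\qquad\text{if $G$ has girth at least $g$.}
\end{equation}

\subsection{Our contribution}

The bound \eqref{eq:DJ} charges every vertex for the shortest cycle in the whole graph, so a single $4$-cycle reduces it to the Anari--Rezaei bound. We show that a vertex need only be charged for the cycles on which it lies. The \emph{local girth} $g_v$ is the length of a shortest cycle through $v$. If there is no such cycle, then $g_v=\infty$ and $1/g_v=0$.

\begin{theorem}\label{thm:main}
Every nonnegative square matrix $A$ satisfies
\[
 \Bethe(A)\le\per(A)\le2^{\sum_{v\in V}1/g_v}\Bethe(A).
\]
Suppose that $\per(A)>0$ and that every edge of $G$ lies in a perfect matching. Then the upper bound is an equality if and only if each component of $G$ is either a single edge or a cycle whose two perfect matchings have the same weight.
\end{theorem}

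Since $|V|=2n$, Theorem~\ref{thm:main} contains \eqref{eq:DJ}, and its exponent is strictly smaller unless every vertex lies on a $g$-cycle. For instance, if only $k$ vertices lie on cycles shorter than $g$, the ratio is at most $2^{2n/g+k/4}$. Equality holds for disjoint cycles of arbitrary lengths, so the charge $1/g_v$ cannot be lowered for any value of $g_v$.

One might hope for an even smaller exponent. Call $w\in\R_{\ge0}^V$ a \emph{fractional feedback vertex set} if $\sum_{v\in C}w_v\ge1$ for every cycle $C$, and let $\nu^*(G)$ be the minimum of $\sum_vw_v$ over such $w$. By duality, $\nu^*(G)$ is the fractional packing number of vertex-disjoint cycles. Taking $w_v=1/g_v$ shows that $\nu^*(G)\le\sum_v1/g_v$. The bound $2^{\nu^*(G)}$ would therefore imply Theorem~\ref{thm:main}, but it is false.

\begin{example}\label{ex:theta}
Join two vertices by $\Delta\ge2$ internally disjoint paths of length three, and give every edge weight one. Then $\nu^*=1$ and the permanent is $\Delta$. A fractional perfect matching takes the values $q_i,1-q_i,q_i$ on the $i$th path, where $\sum_iq_i=1$. Its Bethe entropy is $\sum_i(\eta(q_i)-\eta(1-q_i))$, which is largest for uniform $q$ by Lemma~\ref{lem:concave}. Hence the ratio of the permanent to the Bethe permanent is
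\[
 \rho_\Delta:=\Bigl(\frac{\Delta}{\Delta-1}\Bigr)^{\Delta-1}.
\]
This equals $2$ for $\Delta=2$ and increases to $\mathrm e$.
\end{example}

These graphs turn out to be the worst case.

\begin{theorem}\label{thm:packing}
If $G_A$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then
\[
 \per(A)\le\rho_\Delta^{\,\nu^*(G_A)}\Bethe(A)\le\mathrm e^{\nu^*(G_A)}\Bethe(A).
\]
The first inequality is an equality for disjoint unions of copies of the graph in Example~\ref{ex:theta}. In particular, $\mathrm e$ is the smallest base valid for all matrices.
\end{theorem}

The extremal matrices for \eqref{eq:DJ} have edge marginals equal to $1/2$. Below this threshold, the dependence on the girth changes from $1/g$ to exponential decay.

\begin{theorem}\label{thm:spread}
Suppose that $G_A$ has girth at least $g$, where $g\ge4$ is even. Suppose also that the maximum in \eqref{eq:bethe} is attained at a point whose entries are all at most $\theta\le1/2$. Then
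\[
 \per(A)\le\exp\Bigl(5n\Bigl(\frac{\theta}{1-\theta}\Bigr)^{(g-2)/6}\Bigr)\Bethe(A).
\]
In particular, if $d\ge3$, the number $\operatorname{pm}(G)$ of perfect matchings of a $d$-regular bipartite graph with $2n$ vertices and girth at least $g$ satisfies
\begin{equation}\label{eq:regular}
 0\le\frac{\log\operatorname{pm}(G)}n-\log\frac{(d-1)^{d-1}}{d^{d-2}}\le5(d-1)^{-(g-2)/6}.
\end{equation}
\end{theorem}

The lower bound in \eqref{eq:regular} is Schrijver's theorem \cite{Schrijver}. The upper bound has the right form. Indeed, Gurvits \cite{Gurvits08} showed that $\operatorname{pm}(G)$ exceeds Schrijver's bound by a factor of at least $(d!/d^d)\rho_d^{\,d}\ge2$. Also, the bipartite double covers of the Erd\H os--Sachs graphs \cite{ES} are $d$-regular, have girth at least $g$, and have $n=O((d-1)^g)$. So the worst-case error in \eqref{eq:regular} is $(d-1)^{-\Theta(g)}$ as $g\to\infty$. We do not determine the best constant in this exponent, and we do not claim that $1/6$ is optimal.

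\subsection{Relation to previous work}

The closest work is \cite{DJ}, and our proofs of Theorems~\ref{thm:main} and~\ref{thm:packing} build on its strategy. We take from it the comparison of entropies by successive conditioning, the idea of treating the information gained as a flow, and the functional $\Gamma$ defined below. The use of a random order goes back to Radhakrishnan \cite{Rad} and, for the Bethe permanent, to \cite{AR}. Replacing a global parameter by a sum of local ones is in the spirit of the localized extremal theorems of Brada\v c \cite{Bradac} and of Malec and Tompkins \cite{MT}.

Recent deterministic algorithms approximate the permanent within $c^n$ for some $c<\sqrt2$ \cite{Anari,NP}, within $(1+\eps)^n$ \cite{DJ2}, and within $\exp(o(n))$ \cite{KLM}. They compute quantities other than $\Bethe(A)$. Our results concern the Bethe permanent itself and do not improve those worst-case algorithmic guarantees.

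Ab\'ert, Csikv\'ari, Frenkel, and Kun \cite{ACFK} proved that the middle term of \eqref{eq:regular} tends to zero as $g\to\infty$, and \eqref{eq:DJ} gives the rate $O(1/g)$. Our proof of the exponential rate uses the recursion on Godsil's path tree \cite{Godsil}, which also underlies correlation decay algorithms for matchings \cite{BGKNT}.

\subsection{Overview of the proof}

We reveal the edges of a random perfect matching in random order and follow the conditional marginals. The difference between the entropy and the Bethe entropy is a sum of contributions from the individual steps.

\smallskip
\noindent\textbf{Where cycles enter.}
The flow in \cite{DJ} decomposes into nonbacktracking walks. Such a walk may reach a distant short cycle, go around it, and retrace its steps, so its length is not controlled by the local girth at its starting point. We instead split the edges according to whether their marginals rise or fall. This gives two flows, each of which uses an edge in only one direction. The contribution of a step is then at most the total weight of a family of simple cycles, and Theorem~\ref{thm:packing} follows.

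\smallskip
\noindent\textbf{Reaching the base $2$.}
For each $\ell$, we bound the weighted total length of those cycles that have length at most $\ell$. Flow lying on paths is unavailable to cycles, and the random order forces a definite amount of such flow. However, a path may leave the union of the short cycles at once, and this creates a boundary term. We can absorb that term if we use only a fraction $\log2$ of the saving. A strengthening of the Anari--Rezaei one-row inequality shows that this fraction suffices.

\smallskip
Theorem~\ref{thm:spread} is proved independently in Section~\ref{sec:spread}.

\section{Preliminaries}

Logarithms are natural. For a vector $y$ and a set $T$ of coordinates, $y(T)$ is the sum of those coordinates, and $y_T$ is $y$ with all other coordinates replaced by zero. We write $E_v$ for the set of edges at $v$. For $p\in\PM(G)$, we write $p_v$ for the probability vector $(p_f)_{f\in E_v}$. If $T\subseteq E_v$, we regard $p_T$ as a vector indexed by $E_v$.

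\subsection{Local entropy functionals}

For a probability vector $q\in\R^m$, let
\[
 H(q)=\sum_i\eta(q_i),\qquad \Hc(q)=\sum_i\eta(1-q_i),\qquad S(q)=H(q)-\Hc(q).
\]

\begin{lemma}[{\cite[Theorem~20]{Vontobel}}]\label{lem:concave}
The functional $S$ is concave on the probability simplex.
\end{lemma}

For $y\in\R^m_{\ge0}$ with coordinate sum $|y|$, put $\hS(y)=|y|S(y/|y|)$ and $\hHc(y)=|y|\Hc(y/|y|)$, both being zero at $y=0$. Explicitly,
\begin{equation}\label{eq:hom}
 \hHc(y)=\sum_i\eta(|y|-y_i)-(m-1)\eta(|y|),\qquad
 \hS(y)=\sum_i\eta(y_i)-\eta(|y|)-\hHc(y).
\end{equation}
These functions ignore zero coordinates, and they vanish when at most one coordinate is nonzero. The function $\hS$ is concave, being the perspective of $S$.

\subsection{The ordering functional}

\begin{definition}
Let $\pi$ be a uniformly random ordering of $\{1,\dots,m\}$, and let $U_t=\{\pi(t),\dots,\pi(m)\}$. For a probability vector $q\in\R^m$, define
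\[
 \Gamma(q)=\E\sum_{t=1}^m\frac{\hS(q_{U_t})}{|U_t|}.
\]
\end{definition}

By \eqref{eq:Gamma} below, this is the functional $\Gamma=H-2\Hc+2F$ of \cite{DJ}, where $F$ is the Anari--Rezaei functional.

\section{Reduction to a pointwise inequality}

Theorems~\ref{thm:main} and~\ref{thm:packing} follow from a statement about arbitrary distributions on perfect matchings.

\begin{theorem}\label{thm:entropy}
Let $\mu$ be a distribution on the perfect matchings of a bipartite graph $G$, with edge marginals $p$.
\begin{enumerate}
\item[(a)] If $w$ is a fractional feedback vertex set, then $H(\mu)-\HB(p)\le\sum_vw_v\Hc(p_v)$.
\item[(b)] We have $H(\mu)-\HB(p)\le(\log2)\sum_v1/g_v$. If equality holds, then $p_v$ has two entries equal to $1/2$ for every vertex $v$ that lies on a cycle.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:packing} assuming Theorem~\ref{thm:entropy}]
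The lower bound is that of \cite{Gurvits}, and we may assume that $\per(A)>0$. Take $\mu(M)=\prod_{f\in M}A_f/\per(A)$. Then $\log\per(A)=\sum_fp_f\log A_f+H(\mu)$, so \eqref{eq:bethe} gives
\[
 \log\per(A)-\log\Bethe(A)\le H(\mu)-\HB(p).
\]
Part (b) now gives the upper bound in Theorem~\ref{thm:main}. The functional $\Hc$ is concave and symmetric, so $\Hc(p_v)\le\Delta\,\eta(1-1/\Delta)=\log\rho_\Delta$ when $v$ has degree at most $\Delta$. Part (a) therefore gives Theorem~\ref{thm:packing}. Its equality statement follows from Example~\ref{ex:theta}, since both permanents are multiplicative over components and $\nu^*$ is additive.

Now suppose that equality holds in Theorem~\ref{thm:main} and that every edge lies in a perfect matching. All marginals are then positive. By (b), every vertex on a cycle has degree two, with both marginals equal to $1/2$. Thus each cycle is a component whose two perfect matchings have equal weight. The other components are trees. A tree has at most one perfect matching, so these components are single edges.

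Conversely, for such a graph $\HB$ vanishes on $\PM(G)$, because the terms of consecutive edges on a cycle cancel. Hence $\Bethe(A)$ is the common weight of the perfect matchings. There are $2^{\sum_v1/g_v}$ of them, so equality holds.
\end{proof}

\subsection{Revealing the matching}

Call a pair $(x,\xi)\in\PM(G)\times\R^E$ \emph{admissible} if $\xi$ sums to zero at every vertex and $\xi_f=0$ whenever $x_f\in\{0,1\}$. For such a pair, let
\[
 a_f=\frac{\xi_f^2}{x_f},\qquad b_f=\frac{\xi_f^2}{1-x_f}.
\]
For $T\subseteq E_v$, write $Q=x(T)$ and $\dot Q=\xi(T)$, and let
\begin{equation}\label{eq:PBK}
 P_T=\frac{\dot Q^2}Q,\qquad
 B_T=\sum_{f\in T}\frac{(\xi_f-x_f\dot Q/Q)^2}{Q-x_f},\qquad
 K_T=\sum_{f\in T}a_f-P_T-B_T.
\end{equation}
By admissibility, a denominator vanishes only when its numerator does, and we read $0/0$ as $0$. Expanding the squares gives
\[
 B_T=\sum_{f\in T}\frac{(\dot Q-\xi_f)^2}{Q-x_f}-(|T|-1)\frac{\dot Q^2}Q.
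\]
Let $\partial_\xi$ denote differentiation in $x$ along $\xi$. Comparison with \eqref{eq:hom} shows that
\begin{equation}\label{eq:hess}
 P_T=-\partial_\xi^2\,\eta(x(T)),\qquad B_T=-\partial_\xi^2\,\hHc(x_T),\qquad K_T=-\partial_\xi^2\,\hS(x_T).
\end{equation}
Likewise $a_f=-\partial_\xi^2\,\eta(x_f)$ and $b_f=-\partial_\xi^2\,\eta(1-x_f)$.

Sample $M\sim\mu$ and list its edges in uniformly random order as $e_1,\dots,e_n$. Given $e_1,\dots,e_k$, the law of $M$ is $\mu$ conditioned on containing these edges. Let $p^k$ be the marginal vector of that law. Then $(p^k)$ is a martingale with $p^0=p$ and $p^n=\one_M$. Put $\xi^k=p^k-p^{k-1}$. A coordinate that has reached $0$ or $1$ stays there, so $(p^{k-1}+t\xi^k,\xi^k)$ is admissible for $0\le t<1$. For a function $\phi$ of an admissible pair and an edge $e$, define
\[
 \langle\phi\rangle=\E\sum_{k=1}^n\int_0^1(1-t)\,\phi(p^{k-1}+t\xi^k,\xi^k,e_k)\,dt.
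\]

\begin{lemma}\label{lem:average}
Let $\Psi$ be a linear combination of functions $\eta\circ h$, where each $h$ is affine and takes values in $\{0,1\}$ on perfect matchings. Then $\langle-\partial_\xi^2\Psi\rangle=\Psi(p)$. Moreover, $H(\mu)-\HB(p)=\langle\mathsf D\rangle$, where
\[
 \mathsf D(x,\xi,e)=a_e+b_e-\sum_{f\in E}(a_f-b_f).
\]
\end{lemma}

\begin{proof}
By Taylor's formula, the $k$th integral in $\langle-\partial_\xi^2\Psi\rangle$ equals
\begin{equation}\label{eq:taylor}
 \Psi(p^{k-1})-\Psi(p^k)+\partial_{\xi^k}\Psi(p^{k-1}).
\end{equation}
Here any term with $h(p^{k-1})=0$ vanishes along the whole segment and is omitted. The last summand in \eqref{eq:taylor} is linear in $\xi^k$, so it has conditional mean zero. The other summands telescope, and $\Psi(p^n)=0$. This proves the first claim, and in particular $\langle\sum_f(a_f-b_f)\rangle=\HB(p)$.

Next let $e=e_k$ and $r=p^{k-1}_e$. Then $\xi_e=1-r$ and $1-x_e=(1-t)(1-r)$, so
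\[
 \int_0^1(1-t)(a_e+b_e)\,dt=\int_0^1\frac{1-r}{r+t(1-r)}\,dt=-\log r.
\]
Since $\mu(M)=\prod_kp^{k-1}_{e_k}$, we obtain $\langle a_e+b_e\rangle=H(\mu)$.
\end{proof}

\subsection{The three key estimates}

Let $g_f$ be the length of a shortest cycle through the edge $f$. For even $\ell\ge4$, put
\[
 T_\ell(v)=\{f\in E_v:g_f\le\ell\},\qquad \omega_\ell=\frac1\ell-\frac1{\ell+2}.
\]
Sums over $\ell$ run over even $\ell\ge4$. Note that $T_\ell(v)$ is nonempty exactly when $\ell\ge g_v$, and that $\sum_{\ell\ge j}\omega_\ell=1/j$ for even $j\ge4$.

\begin{proposition}[Cycle estimate]\label{prop:cycle}
Let $(x,\xi)$ be admissible and let $e\in E$.
\begin{enumerate}
\item[(a)] If $w$ is a fractional feedback vertex set, then $\mathsf D\le\sum_vw_v\sum_{f\in E_v}b_f$.
\item[(b)] For every $c\in[0,1]$,
\[
 \mathsf D\le\sum_\ell\omega_\ell\sum_v\Bigl(B_{T_\ell(v)}+cP_{T_\ell(v)}-c\,\one_{v\notin e}K_{T_\ell(v)}\Bigr).
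\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Permutation estimate]\label{prop:perm}
Let $T\subseteq E_v$ satisfy $p(T)>0$, and let $q=p_T/p(T)$. Then
\[
 \langle\one_{v\notin e}K_T\rangle\ge p(T)\bigl(S(q)-\Gamma(q)\bigr).
\]
\end{proposition}

\begin{proposition}[One-row estimate]\label{prop:row}
Every probability vector $q$ satisfies $S(q)\ge\Gamma(q)$ and
\[
 \Hc(q)-(\log2)\bigl(S(q)-\Gamma(q)\bigr)\le\log2.
\]
Equality in the display requires that $q$ have two entries equal to $1/2$.
\end{proposition}

The inequality $F\le(\log2)/2$ of \cite{AR} is the weaker statement in which the coefficient $\log2$ on the left is replaced by $1$.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
For (a), apply $\langle\cdot\rangle$ to Proposition~\ref{prop:cycle}(a) and use Lemma~\ref{lem:average}.

For (b), take $c=\log2$. Fix $v$ and $\ell\ge g_v$, and let $T=T_\ell(v)$. If $p(T)=0$, then $B_T$, $P_T$ and $K_T$ vanish throughout the process. Otherwise let $q=p_T/p(T)$. By \eqref{eq:hess}, Lemma~\ref{lem:average}, and Propositions~\ref{prop:perm} and~\ref{prop:row},
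\begin{align*}
 \langle B_T+cP_T-c\,\one_{v\notin e}K_T\rangle
 &\le p(T)\bigl(\Hc(q)-c(S(q)-\Gamma(q))\bigr)+c\,\eta(p(T))\\
 &\le(\log2)\bigl(p(T)+\eta(p(T))\bigr)\le\log2.
\end{align*}
The last step uses $\eta(t)\le1-t$, which is strict for $t<1$. The terms with $\ell<g_v$ are zero. Proposition~\ref{prop:cycle}(b) thus gives
\[
 H(\mu)-\HB(p)\le(\log2)\sum_v\sum_{\ell\ge g_v}\omega_\ell=(\log2)\sum_v\frac1{g_v}.
\]
If equality holds, then for every $v$ on a cycle we have $p(T)=1$, and $q=p_v$ has two entries equal to $1/2$.
\end{proof}

\section{The cycle estimate}

Fix an admissible pair $(x,\xi)$, an edge $e$, and a sign $s\in\{+1,-1\}$. Call an edge $f$ \emph{forward} if $s\xi_f>0$ and \emph{backward} if $s\xi_f<0$. For $T\subseteq E$, let $a^s(T)$ be the sum of $a_f$ over the forward edges in $T$. Let $b^s(T)$ be the sum of $b_f$ over the backward edges in $T$. We construct one flow for each sign and add the resulting inequalities at the end.

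\subsection{Constructing the flow}

For $T\subseteq E_v$, let $B^s_T$ be the part of the sum $B_T$ in \eqref{eq:PBK} that comes from backward edges. Put
\[
 \alpha^s_v(T)=\max\{0,\ b^s(E_v)-a^s(E_v\setminus T)\}.
\]

\begin{lemma}\label{lem:local}
For every $T\subseteq E_v$,
\[
 \min\{\alpha^s_v(T),\,b^s(T)\}\le B^s_T,\qquad
 \alpha^s_v(T)\le B^s_T+\one_{s\dot Q>0}\,P_T.
\]
In particular, taking $T=\emptyset$ gives $b^s(E_v)\le a^s(E_v)$.
\end{lemma}

\begin{proof}
We use the Cauchy--Schwarz inequality in the form $(\sum y_i)^2/\sum Y_i\le\sum y_i^2/Y_i$. Let $T'=E_v\setminus T$. Let $y_+$ and $y_-$ be the sums of $|\xi_f|$ over the forward and the backward edges of $T'$, respectively. Let $X$ be the $x$-mass of the forward edges of $T'$. Each backward $f\in T'$ has $1-x_f\ge X+Q$. Therefore
\begin{equation}\label{eq:outside}
 y_-=y_++s\dot Q,\qquad a^s(T')\ge\frac{y_+^2}X,\qquad b^s(T')\le\frac{y_-^2}{X+Q}.
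\end{equation}
For $f\in T$, write $u_f=\xi_f-x_f\dot Q/Q$.

Suppose first that $s\dot Q\ge0$. A backward $f\in T$ then has $|u_f|\ge|\xi_f|$ and $Q-x_f\le1-x_f$. Hence $b^s(T)\le B^s_T$, which gives the first inequality. By \eqref{eq:outside},
\[
 b^s(T')\le\frac{y_+^2}X+\frac{\dot Q^2}Q\le a^s(T')+P_T.
\]
Adding the last two bounds gives the second inequality, since $P_T=0$ when $\dot Q=0$.

Suppose next that $s\dot Q<0$. Then $y_+=y_-+|\dot Q|>0$, so $0<X\le1-Q$. For $f\in T$,
\[
 \frac{\xi_f^2}{1-x_f}\le\frac{u_f^2}{Q-x_f}+\Bigl(\frac{x_f}Q\Bigr)^2\frac{\dot Q^2}{1-Q}.
\]
Summing over the backward edges of $T$ gives $b^s(T)\le B^s_T+\dot Q^2/X$. Together with \eqref{eq:outside}, this yields
\[
 b^s(E_v)\le B^s_T+\frac{\dot Q^2+y_-^2}X\le B^s_T+\frac{y_+^2}X\le B^s_T+a^s(T').
\]
Thus $\alpha^s_v(T)\le B^s_T$, which implies both inequalities.
\end{proof}

By the lemma, the excess $\delta_v=a^s(E_v)-b^s(E_v)$ lies in $[0,a^s(E_v)]$. Distribute it among the forward edges at $v$ in amounts $\delta_{v,f}\in[0,a_f]$, filling these edges to capacity in nondecreasing order of $g_f$. Write $\delta^s_v(T)$ for the total amount given to $T$. For every $\ell$, the set $T=T_\ell(v)$ receives $\min\{a^s(T),\delta_v\}$. Hence
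\begin{equation}\label{eq:greedy}
 a^s(T)-\delta^s_v(T)=\alpha^s_v(T).
\end{equation}

We form a network on $V$, with an additional source and sink, as follows.
\begin{itemize}
\item A backward edge $f=uv$, where $u\in L$ and $v\in R$, becomes an arc $v\to u$ carrying flow $b_f$.
\item A forward edge $f=uv$, where $u\in L$ and $v\in R$, becomes a path $u\to f_u\to f_v\to v$ through two new nodes. Its arcs carry $a_f-\delta_{u,f}$, $a_f$, and $a_f-\delta_{v,f}$, in this order. We also send $\delta_{u,f}$ from the source to $f_u$, and $\delta_{v,f}$ from $f_v$ to the sink.
\end{itemize}
Flow is conserved at the new nodes by construction. At each $v\in V$, both the inflow and the outflow equal $b^s(E_v)$. The value of the flow is $\sum_{u\in L}\delta_u=a^s(E)-b^s(E)$.

\subsection{Using the cycles}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Decompose the flow into simple source--sink paths and simple directed cycles \cite[Theorem~3.5]{AMO}. Each edge of $G$ has at most one direction. So each directed cycle corresponds to a simple cycle $C$ of $G$, whose edges are alternately forward and backward. Let $\lambda_C$ be its weight. For a forward edge $f=uv$, let $\pi_f$ be the weight of the path from the source through $f_u$ and $f_v$ directly to the sink. Let $\Pi=\sum_{f\ne e}\pi_f$.

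Put
\[
 \mathsf D^s=a^s(\{e\})+b^s(\{e\})-\bigl(a^s(E)-b^s(E)\bigr),
\]
so that $\mathsf D=\mathsf D^{+1}+\mathsf D^{-1}$. This is the flow through $e$ minus the total weight of the paths. Each path or cycle crosses $e$ at most once, and the paths counted by $\Pi$ avoid $e$. Therefore
\begin{equation}\label{eq:cycles}
 \mathsf D^s\le\sum_C\lambda_C-\Pi.
\end{equation}

The cycles through $v$ have total weight at most $b^s(E_v)$. If $w$ is a fractional feedback vertex set, it follows that
\[
 \sum_C\lambda_C\le\sum_C\lambda_C\sum_{v\in C}w_v\le\sum_vw_v\,b^s(E_v).
\]
Adding \eqref{eq:cycles} over the two signs proves (a).

For (b), fix $\ell$ and abbreviate $T_v=T_\ell(v)$. Let $n_v$ and $n_f$ be the total weights of the cycles of length at most $\ell$ through $v$ and through $f$. Put
\[
 W_\ell=\sum_{|C|\le\ell}\lambda_C|C|=\sum_vn_v=2\sum_{f\text{ forward},\ g_f\le\ell}n_f.
\]
We bound $W_\ell$ in two ways.

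\smallskip
\noindent\textbf{Counting at vertices.}
A cycle counted by $n_v$ uses one backward edge of $T_v$. It also uses the arc between $v$ and $f_v$ for one forward edge $f\in T_v$. By \eqref{eq:greedy}, we get $n_v\le\min\{b^s(T_v),\alpha^s_v(T_v)\}$. Lemma~\ref{lem:local} then gives
\begin{equation}\label{eq:W1}
 W_\ell\le\sum_vB^s_{T_v}.
\end{equation}

\smallskip
\noindent\textbf{Counting at edges.}
Let $f=uv$ be forward. The middle arc $f_u\to f_v$ carries all paths that start at $f_u$ or end at $f_v$. By inclusion--exclusion,
\[
 n_f\le a_f-\delta_{u,f}-\delta_{v,f}+\pi_f .
\]
Also $2\pi_f\le\delta_{u,f}+\delta_{v,f}$. Using the latter bound only for $f=e$, we find in all cases that
\[
 2n_f\le\sum_{z\in\{u,v\}}\bigl(a_f-\delta_{z,f}-\one_{z\notin e}\,\delta_{z,f}\bigr)+2\pi_f\one_{f\ne e}.
\]
Sum this over the forward edges with $g_f\le\ell$. By \eqref{eq:greedy},
\begin{equation}\label{eq:W2}
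 W_\ell\le\sum_v\bigl(\alpha^s_v(T_v)-\one_{v\notin e}\,\delta^s_v(T_v)\bigr)+2\Pi.
\end{equation}

\smallskip
\noindent\textbf{Combining the counts.}
We have $\sum_C\lambda_C=\sum_\ell\omega_\ell W_\ell$ and $\sum_\ell\omega_\ell=1/4$. Average \eqref{eq:W1} and \eqref{eq:W2} with weights $1-c$ and $c$, and substitute in \eqref{eq:cycles}. The coefficient of $\Pi$ is $c/2-1<0$, so
\[
 \mathsf D^s\le\sum_\ell\omega_\ell\sum_v\Bigl((1-c)B^s_{T_\ell(v)}+c\,\alpha^s_v(T_\ell(v))-c\,\one_{v\notin e}\,\delta^s_v(T_\ell(v))\Bigr).
\]
Now sum over $s$. For $T=T_\ell(v)$, Lemma~\ref{lem:local} and \eqref{eq:greedy} give
\[
 \sum_sB^s_T\le B_T,\qquad
 \sum_s\alpha^s_v(T)\le B_T+P_T,\qquad
 \sum_s\delta^s_v(T)=\sum_{f\in T}a_f-\sum_s\alpha^s_v(T)\ge K_T.
\]
This proves (b).
\end{proof}

\section{The permutation and one-row estimates}

\subsection{The step at which a vertex is matched}

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
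Let $\tau$ be the step with $v\in e_\tau$. Condition on $\tau=k$ and on $e_1,\dots,e_{k-1}$. Before conditioning on $\tau$, an unrevealed edge $f$ comes next with probability $p^{k-1}_f/(n-k+1)$. Hence $e_\tau$ has conditional law $p_v^{k-1}$. Thus $p_v^k$ is a point mass whose conditional mean is $p_v^{k-1}$.

Apply \eqref{eq:taylor} with $\Psi(x)=\hS(x_T)$. At step $\tau$ the second term vanishes, and the third has conditional mean zero. So $\langle\one_{v\in e}K_T\rangle=\E\,\hS(p_T^{\tau-1})$. Since $\langle K_T\rangle=p(T)S(q)$ by Lemma~\ref{lem:average}, it remains to show that
\begin{equation}\label{eq:late}
 \E\,\hS(p_T^{\tau-1})\le p(T)\Gamma(q).
\end{equation}

Order $E_v$ by the times at which the other endpoints are covered. The neighbors of $v$ are covered by distinct edges of $M$. This ordering is therefore uniform and independent of $M$. Let $\mathcal U$ be its suffix beginning with $e_\tau$. The set $\mathcal U$ consists of the edges whose other endpoints are uncovered before step $\tau$, so it is determined by $\tau,e_1,\dots,e_{\tau-1}$.

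For nonempty $U\subseteq E_v$, let $\gamma(U)$ be the probability that $U$ is a suffix of a uniform ordering, divided by $|U|$. For $f\in U$, we have $\P(e_\tau=f,\ \mathcal U=U)=p_f\gamma(U)$. Hence
\[
 \P(\mathcal U=U)=\gamma(U)p(U),\qquad \E[p_v^{\tau-1}\mid\mathcal U=U]=p_U/p(U).
\]
By concavity and homogeneity of $\hS$,
\[
 \E\,\hS(p_T^{\tau-1})\le\sum_U\gamma(U)\,\hS(p_{U\cap T})=p(T)\sum_U\gamma(U)\,\hS(q_U)=p(T)\Gamma(q).
\]
This is \eqref{eq:late}.
\end{proof}

\subsection{A lower bound for $S-\Gamma$}

Proposition~\ref{prop:row} is immediate for point masses, so assume that $q_i<1$ for all $i$. Let $\sigma_j$ be the $j$th elementary symmetric polynomial of $q$, and let $\sigma_2^{(i)}$ be the second one with $q_i$ omitted. The next proof pairs an ordering with its reverse and computes a second moment. Anari \cite{Anari} uses the same two steps in his stability version of the Anari--Rezaei inequality.

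\begin{lemma}\label{lem:chord}
We have $\displaystyle S(q)-\Gamma(q)\ge\frac43\sum_i\sigma_2^{(i)}\,\frac{\log(1+q_i)}{1-q_i}$.
\end{lemma}

\begin{proof}
Put $s_t=q(U_t)$ and $s_{m+1}=0$. Given $U_t$, the element $\pi(t)$ is uniform in $U_t$. So the definitions of $\Gamma$ and $\hS$ give
\[
 \Gamma(q)=\E\sum_t\Bigl(q_{\pi(t)}\log\frac{s_t}{q_{\pi(t)}}+s_{t+1}\log\frac{s_{t+1}}{s_t}\Bigr).
\]
Since $\sum_t(s_{t+1}\log s_{t+1}-s_t\log s_t)=0$, we have $\sum_tq_{\pi(t)}\log s_t=\sum_ts_{t+1}\log(s_{t+1}/s_t)$. Let $Y_i$ be the $q$-mass of the elements that follow $i$, and let $\psi_i(y)=y\log(y/(q_i+y))$. Then
\begin{equation}\label{eq:Gamma}
 \Gamma(q)=H(q)+2\,\E\sum_tq_{\pi(t)}\log s_t=H(q)+2\sum_i\E\,\psi_i(Y_i).
\end{equation}

Write $r_i=1-q_i$. Then $S(q)=H(q)+\sum_i\psi_i(r_i)$. Reversing the ordering shows that $Y_i$ and $r_i-Y_i$ have the same law. Therefore
\[
 S(q)-\Gamma(q)=\sum_i\E\,\varphi_i(Y_i),\qquad\text{where }\varphi_i(y)=\psi_i(r_i)-\psi_i(y)-\psi_i(r_i-y).
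\]
The function $\varphi_i$ is symmetric about $r_i/2$ and vanishes at $0$ and $r_i$. Its value at $r_i/2$ is $r_i\log(1+q_i)$. Since $\psi_i''(y)=q_i^2/(y(q_i+y)^2)$ is convex, we have $\varphi_i^{(4)}\le0$ on $(0,r_i)$.

The Hermite interpolant of $\varphi_i$ at the nodes $0,r_i/2,r_i/2,r_i$ is $4y(r_i-y)\log(1+q_i)/r_i$. The remainder is $\varphi_i^{(4)}(y')\,y(y-r_i/2)^2(y-r_i)/24$ for some $y'\in(0,r_i)$, and this is nonnegative on $[0,r_i]$. Finally, three given elements appear in a prescribed order with probability $1/6$, so $\E\,Y_i(r_i-Y_i)=\sigma_2^{(i)}/3$. The lemma follows.
\end{proof}

\subsection{Completing the one-row estimate}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Lemma~\ref{lem:chord} shows that $S\ge\Gamma$. Put $\chi=1-2\sum_iq_i^2=4\sigma_2-1$. We compare both $\Hc$ and $S-\Gamma$ with $\chi$.

The function $\eta(1-t)/t=1-\sum_{k\ge1}t^k/(k(k+1))$ is strictly concave. Its tangent at $1/2$ is $\log2+(2\log2-1)(1-2t)$. Evaluating at $q_i$, multiplying by $q_i$, and summing gives
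\begin{equation}\label{eq:tangent}
 \Hc(q)\le\log2+(2\log2-1)\chi.
\end{equation}
Equality holds only if every nonzero $q_i$ is $1/2$.

For $0\le t<1$, the inequality $3t(t-1/3)^2\ge0$ gives
\[
 (2+t)(1-t)(2+3t)=4+4t-5t^2-3t^3\le4+\tfrac{13}3t-7t^2\le4+\tfrac{169}{252}<\tfrac{19}4.
\]
Since $\log(1+t)\ge2t/(2+t)$, it follows that $\log(1+t)/(1-t)\ge\frac8{19}t(2+3t)$. We also have $\sum_iq_i\sigma_2^{(i)}=3\sigma_3$ and $\sum_iq_i^2\sigma_2^{(i)}=\sigma_3-4\sigma_4$. Lemma~\ref{lem:chord} therefore gives
\[
 S(q)-\Gamma(q)\ge\tfrac{32}{57}\,(9\sigma_3-12\sigma_4).
\]

We claim that $9\sigma_3-12\sigma_4\ge\chi$, and we use a standard smoothing argument (cf.\ \cite{Keilson}). Among the minimizers of $9\sigma_3-12\sigma_4-4\sigma_2+1$ on the closed simplex, choose one with the fewest nonzero coordinates. Suppose that two of these coordinates differ, and fix their sum and all other coordinates. The expression is affine in their product and has an interior minimum, so it is constant. One of the two coordinates can then be made zero, a contradiction. Thus the minimizer is uniform on some $j$ points. With $z=1/j$, the value of the expression is
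\[
 (1-z)(1-2z)\bigl(1+\tfrac32z\bigr)-(1-2z)=\tfrac12z(1-2z)(1-3z).
\]
This is nonnegative for every positive integer $j$, which proves the claim.

Hence $S-\Gamma\ge\frac{32}{57}\max\{\chi,0\}$. Since $\log2<0.694<57/82$, we have $\frac{32}{57}\log2>2\log2-1$. So $(\log2)(S-\Gamma)\ge(2\log2-1)\chi$. The proposition now follows from \eqref{eq:tangent} and its equality case.
\end{proof}

\section{Optimizers with small entries}\label{sec:spread}

We now prove Theorem~\ref{thm:spread}. Let $p$ be the given maximizer, and put
\[
 \beta=\frac{\theta}{1-\theta}\le1,\qquad \eps=\beta^{g/2-1}.
\]

\subsection{Normalizing the matrix}

Let $M$ be a perfect matching. If $p_f=0$ for some $f\in M$, then the objective in \eqref{eq:bethe} has derivative $+\infty$ at $p$ in the direction $\one_M-p$, because no entry of $p$ equals $1$. This is impossible. So we may delete the edges with $p_f=0$. We can then move from $p$ in both directions $\pm(\one_M-p)$, and the derivative must vanish. This says that
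\[
 \prod_{f\in M}\frac{A_f}{p_f(1-p_f)}=\prod_{f\in E}\Bigl(\frac{A_f}{p_f(1-p_f)}\Bigr)^{p_f}=\frac{\Bethe(A)}{\prod_f(1-p_f)}.
\]
Summing the weights of the perfect matchings, we obtain
\begin{equation}\label{eq:normal}
 \frac{\per(A)}{\Bethe(A)}=\frac{\sum_M\prod_{f\in M}p_f(1-p_f)}{\prod_{f\in E}(1-p_f)}.
\end{equation}

For $0<\lambda<1$, put $\kappa=1-\lambda$. For $U\subseteq V$, define
\[
 Z(U)=\sum_N\kappa^{|U|-2|N|}\prod_{f\in N}\lambda p_f(1-\lambda p_f),
\]
where $N$ runs over all matchings of $G[U]$. The numerator in \eqref{eq:normal} is at most $\lambda^{-n}Z(V)$.

\subsection{The path tree}

Let $\gamma=v_0\cdots v_k$ be a nonbacktracking walk. Let $p(\gamma)$ be the value of $p$ on its last edge, with $p(\gamma)=0$ if $k=0$. If the vertices of $\gamma$ are distinct, call it a \emph{path} and put
\[
 z(\gamma)=(1-\lambda p(\gamma))\,\frac{Z(V\setminus\{v_0,\dots,v_k\})}{Z(V\setminus\{v_0,\dots,v_{k-1}\})}.
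\]
Otherwise put $z(\gamma)=0$. For a neighbor $w\ne v_{k-1}$ of $v_k$, let
\[
 t_{\gamma w}=\frac{\lambda p_{v_kw}}{1-\lambda p(\gamma)},\qquad \kappa_\gamma=\frac\kappa{1-\lambda p(\gamma)}\ge\kappa.
\]
Then $\kappa_\gamma+\sum_wt_{\gamma w}=1$. Classifying matchings by the partner of $v_k$ shows that every path satisfies
\begin{equation}\label{eq:rec}
 \frac1{z(\gamma)}=\kappa_\gamma+\sum_wt_{\gamma w}\,z(\gamma w).
\end{equation}

Extend $\gamma$ randomly, moving to $w$ with probability $t_{\gamma w}$ and stopping with probability $\kappa_\gamma$. Let $r(\gamma)$ be the probability that the final walk has a repeated vertex. Thus $r(\gamma)=\sum_wt_{\gamma w}r(\gamma w)$ for paths, and $r(\gamma)=1$ otherwise.

\begin{lemma}\label{lem:tree}
For every path $\gamma$, both $z(\gamma)$ and $1/z(\gamma)$ are at most $1+r(\gamma)/\kappa$.
\end{lemma}

\begin{proof}
We use downward induction on the length. The bound on $z(\gamma w)$ holds by induction if $\gamma w$ is a path, and trivially otherwise. Substituting it in \eqref{eq:rec} gives the bound on $1/z(\gamma)$.

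For the other bound, let $\sum'$ run over those $w$ for which $\gamma w$ is a path. Let $h$ be the total of the remaining $t_{\gamma w}$. By Cauchy--Schwarz,
\[
 1=\Bigl(\kappa_\gamma+h+\sideset{}{'}\sum t_{\gamma w}\Bigr)^2
 \le\Bigl(\kappa_\gamma+\sideset{}{'}\sum t_{\gamma w}z(\gamma w)\Bigr)
 \Bigl(\frac{(\kappa_\gamma+h)^2}{\kappa_\gamma}+\sideset{}{'}\sum\frac{t_{\gamma w}}{z(\gamma w)}\Bigr).
\]
The first factor is $1/z(\gamma)$. By the induction hypothesis and $\kappa_\gamma+h\le1$,
\[
 z(\gamma)\le1+\frac{h(\kappa_\gamma+h)}{\kappa_\gamma}+\frac1\kappa\sideset{}{'}\sum t_{\gamma w}r(\gamma w)\le1+\frac{r(\gamma)}\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:collision}
If $\gamma$ has at most one edge, then $r(\gamma)\le\eps\lambda/(2\kappa^2)$.
\end{lemma}

\begin{proof}
Compare with the nonbacktracking walk $(X_k)$ that never stops and has transition probabilities $p_{v_kw}/(1-p(\gamma))$. These probabilities are at most $\beta$, and $t_{\gamma w}$ is at most $\lambda$ times the corresponding one.

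If $X_k=X_j$ with $j<k$, then $k-j$ is even and at least $g$. So there are at most $(k-1)/2$ possible values of $j$ for each $k$. Fix one, and condition on the walk up to time $k-(g/2-1)$. By the girth assumption, at most one nonbacktracking walk of length $g/2-1$ leads from the current vertex to $X_j$. Hence $\P(X_k=X_j)\le\eps$. Reaching time $k$ takes at least $k-1$ random steps, so
\[
 r(\gamma)\le\sum_{k\ge1}\lambda^{k-1}\,\frac{k-1}2\,\eps=\frac{\eps\lambda}{2\kappa^2}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $u=\eps\lambda/(2\kappa^3)$. By Lemmas~\ref{lem:tree} and~\ref{lem:collision}, $z(\gamma)\ge1/(1+u)$ for paths with at most one edge. Sample a matching of $G$ with probability proportional to its term in $Z(V)$. A vertex $v$ is unmatched with probability $\kappa z(v)$, and an edge $f=vw$ is used with probability $m_f=\lambda p_fz(v)z(vw)$. Thus
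\[
 1-z(v)\le u,\qquad \lambda p_f-m_f\le2u\lambda p_f,\qquad \sum_fm_f=n-\frac\kappa2\sum_vz(v).
\]

Put $\Lambda(\lambda)=\log Z(V)-\sum_f\log(1-\lambda p_f)$, which tends to $0$ as $\lambda\to0$. Differentiate, and then use the last identity together with $\sum_fp_f=n$. This gives
\begin{align*}
 \Lambda'(\lambda)&=\sum_fm_f\Bigl(\frac1\lambda-\frac{p_f}{1-\lambda p_f}\Bigr)-\sum_vz(v)+\sum_f\frac{p_f}{1-\lambda p_f}\\
 &=\frac{1+\lambda}{2\lambda}\sum_v(1-z(v))+\sum_f(\lambda p_f-m_f)\frac{p_f}{1-\lambda p_f}\\
 &\le\frac{2nu}\lambda+2nu\lambda\le\frac{2n\eps}{\kappa^3},
\end{align*}
where we used $p_f\le1/2$. Integrating gives $\Lambda(\lambda)\le n\eps/\kappa^2$. Also,
\[
 \sum_f\log\frac{1-\lambda p_f}{1-p_f}\le\sum_f\frac{\kappa p_f}{1-p_f}\le2\kappa n.
\]
Substituting these bounds in \eqref{eq:normal}, we obtain
\[
 \frac1n\log\frac{\per(A)}{\Bethe(A)}\le\frac\eps{\kappa^2}+2\kappa-\log(1-\kappa).
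\]
Choose $\kappa=\frac23\eps^{1/3}$. By convexity, $-\log(1-\kappa)\le\eps^{1/3}\log3$. The right side is then at most $(\frac94+\frac43+\log3)\eps^{1/3}\le5\beta^{(g-2)/6}$, as required.

Finally, let $A$ be the $0$--$1$ matrix of a $d$-regular bipartite graph. The objective in \eqref{eq:bethe} is $\sum_{v\in L}S(p_v)$, and by Lemma~\ref{lem:concave} it is maximized at $p\equiv1/d$. Hence $\Bethe(A)=((d-1)^{d-1}/d^{d-2})^n$, and taking $\theta=1/d$ gives \eqref{eq:regular}.
\end{proof}

\end{document}
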